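\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rbar}{\bar{R}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\KC}{K^{\mathbb{C}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lifespan of Ricci flows and average scalar curvature]{Existence and Lifespan of Ricci Flows in Terms of the Average Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that under nonnegative complex sectional curvature, the lifespan $T$ of the Ricci flow is determined up to a dimensional factor by the average scalar curvature $\Rbar$ of the initial metric: $1/\Rbar\le T\le n(n-1)/(2\Rbar)$. This holds on compact manifolds. It also holds for the solutions obtained by doubling on complete noncompact manifolds, which may be collapsed and have unbounded curvature. In particular, a complete solution satisfying Hamilton's Harnack inequality exists for all time if and only if the average scalar curvature of large balls tends to zero. The same method proves the existence of a complete Ricci flow on every complete weakly PIC1 manifold of dimension at least four whose sectional curvature is nonnegative outside a compact set.
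\end{abstract}

\maketitle

\section*{Introduction}

One of the first things one would like to read off from a Riemannian metric $g$ is how long the Ricci flow
\[
\frac{\partial}{\partial t}g=-2Ric
\]
starting from it will exist. Hamilton's doubling-time estimate, and Shi's theorem \cite{Shi89} in the noncompact case, give the lower bound $c(n)/\sup|Rm|$. This can be far from the truth, and it says nothing when the curvature is unbounded. He \cite{He} improved it when the Ricci curvature is pointwise much smaller than $Rm$, and obtained in this way solutions with quadratic curvature growth. Some hypothesis is necessary, since there are complete manifolds which admit no complete Ricci flow \cite{Peachey}.

In this article we identify the quantity which governs the lifespan, from below and from above, for metrics with nonnegative complex sectional curvature, written $\KC\ge0$. This class contains all metrics with nonnegative curvature operator. Manifolds are connected, without boundary and of dimension $n\ge3$, and $R$ is the scalar curvature.

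\begin{defn}
Let $(M,g)$ be complete with $Ric\ge0$. Its \emph{average scalar curvature} is
\[
\Rbar(g)=\limsup_{r\to\infty}\frac{1}{\Vol B(p,r)}\int_{B(p,r)}R\,dV\in[0,\infty].
\]
\end{defn}

By volume comparison $\Rbar(g)$ does not depend on $p$. If $M$ is compact it is the usual average. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{thm}\label{thm: compact}
Let $(M^n,g)$ be compact with $\KC\ge0$, and let $T$ be the maximal existence time of its Ricci flow. Then
\[
\frac{1}{\Rbar(g)}\le T\le\frac{n(n-1)}{2\Rbar(g)}.
\]
If $n\ge4$, the lower bound holds for all weakly PIC1 metrics.
\end{thm}

\begin{rem}
The lower bound is attained by the product of a nonnegatively curved surface with a flat manifold. The round sphere has $T\Rbar=n/2$, so the constant in the upper bound must depend on $n$. We do not know its best value.
\end{rem}

On noncompact manifolds we have to specify a class of solutions. We write $d_t$, $B_t$ and $\Vol_t$ for the distance, balls and volume of $g(t)$.

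\begin{defn}
A \emph{Harnack solution} is a smooth complete Ricci flow on $M\times[0,T)$ which has $\KC\ge0$ and satisfies Hamilton's matrix Harnack inequality (\ref{eq: harnack}). It \emph{preserves large distances} if $d_t(p,x)/d_0(p,x)\to1$ as $x\to\infty$, for each $t<T$.
\end{defn}

A complete solution with $\KC\ge0$ whose curvature is bounded on compact time intervals has both properties, by \cite{Hamilton, Brendle} and Lemma \ref{lem: distance} below. We do not assume any curvature bound.

\begin{thm}\label{thm: noncompact}
Let $(M^n,g)$ be complete and noncompact with $\KC\ge0$. Then $\Rbar(g)<\infty$, and the following hold.

(i) There is a Harnack solution on $M\times[0,1/\Rbar(g))$ which starts from $g$ and preserves large distances.

(ii) Every Harnack solution on $M\times[0,T)$ starting from $g$ has $T\le C(n)/\Rbar(g)$. If it preserves large distances, then one can take $C(n)=n(n-1)/2$.
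\end{thm}

\begin{cor}
A complete manifold with $\KC\ge0$ admits a Harnack solution on $[0,\infty)$ if and only if
\[
\lim_{r\to\infty}\frac{1}{\Vol B(p,r)}\int_{B(p,r)}R\,dV=0.
\]
\end{cor}

The closest earlier work is that of Cabezas-Rivas and Wilking \cite{CRW}. They proved short-time existence under $\KC\ge0$ by doubling large convex sets, and we follow them in this. They bounded the lifespan from below by
\begin{equation}\label{eq: CRW}
\varepsilon(n)\sup_{x,r}\ r^{2-n}\Vol B(x,r),
\end{equation}
and determined it exactly for noncompact three-manifolds. In higher dimensions (\ref{eq: CRW}) is not comparable to the lifespan. For example, take a convex surface of area $4\pi$ made of a thin capped cylinder. Its product with itself has lifespan $1/2$ and $\Rbar=4$, whereas (\ref{eq: CRW}) tends to zero with the circumference. Similarly, the product of two cigar solitons is immortal although (\ref{eq: CRW}) is finite.

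Sufficient conditions for long-time existence in terms of curvature decay were given by Shi \cite{Shi97} and Ni--Tam \cite{NT} for the K\"ahler--Ricci flow, and by Huang \cite{Huang} and Chan--Lee \cite{CL} in the Riemannian case. The corollary needs no rate of decay and no noncollapsing, and its condition is also necessary. The upper bounds for $T$ which come from the maximum principle or from Perelman's $\lambda$-functional involve quantities that can be much smaller than $\Rbar$, as the first example shows.

It is conjectured that every complete weakly PIC1 manifold admits a complete Ricci flow; see Topping's survey \cite{Topping} for this circle of problems. This was proved by Lai \cite{Lai} and Hochard \cite{Hochard} when the volumes of unit balls are bounded below, building on \cite{ST, BCRW}, and by Lee--Topping \cite{LT} under a pinching condition. Our proof of the lower bound gives another case.

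\begin{thm}\label{thm: PIC1}
Let $(M^n,g)$, $n\ge4$, be complete, noncompact and weakly PIC1, with nonnegative sectional curvature outside a compact set. Then there is a smooth complete weakly PIC1 Ricci flow on $M\times[0,T)$ starting from $g$, where $T>0$ and $T\ge1/\Rbar(g)$.
\end{thm}

\begin{rem}
We do not prove the full conjecture. The assumption on the sectional curvature provides the convex sets which we double.
\end{rem}

The proofs rest on the Einstein tensor $G=\frac R2g-Ric$. On a compact manifold
\begin{equation}\label{eq: basic}
\frac{d}{dt}\Vol M=-\int R\,dV,\qquad \frac{d}{dt}\int R\,dV=-2\int\langle G,Ric\rangle\,dV.
\end{equation}
Under our curvature conditions $G\ge0$, so the volume is convex in time, and this gives the lower bound. To use it on a noncompact manifold we localize (\ref{eq: basic}) on the doubles, with a weight built from the distance to the fixed hypersurface of the reflection. This is done in section \ref{sec: existence}.

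For the upper bound we must show that the total scalar curvature cannot drop quickly, although $\langle G,Ric\rangle$ is quadratic in the curvature and the curvature may be arbitrarily concentrated. The Harnack inequality bounds $Ric$ by a Hessian plus a multiple of the metric which is integrable in time near $t=0$. Since $G$ is nonnegative and divergence free, the Hessian disappears when we integrate against $G$. We prove the Hessian estimate in section \ref{sec: harnack}, and apply it in sections \ref{sec: compact} and \ref{sec: upper}.

The argument also applies to ancient solutions, which may be collapsed or of Type II.

\begin{cor}\label{cor: ancient}
Let $g(t)$, $t\in(-\infty,T)$, be a nonflat compact ancient Ricci flow with $\KC\ge0$ and singular time $T$. Then
\[
\frac1{T-t}\le\Rbar(g(t))\le\frac{n-1}{T-t}.
\]
In particular $\Vol_tM=O(|t|^{n-1})$ as $t\to-\infty$.
\end{cor}

\section{Consequences of the Harnack inequality}\label{sec: harnack}

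We regard $Rm$ as a complex bilinear form on $\Lambda^2\mathbb C^n$, and write $\Id$ for the curvature tensor of the unit sphere. The cone $\Cone_2$ of tensors with $\KC\ge0$ is defined by $Rm(\omega,\bar\omega)\ge0$ for all simple $\omega$. The weakly PIC1 cone $\Cone_1\supset\Cone_2$ is defined by the same inequality for simple $\omega$ with $\Id(\omega,\omega)=0$. Both are preserved by the Ricci flow on compact manifolds \cite{BS}. From now on $\Cone$ denotes either $\Cone_2$, or $\Cone_1$ with $n\ge4$.

\begin{lem}\label{lem: algebra}
If $Rm\in\Cone$, then $Ric\ge0$ and $G\ge0$, hence $R^2-2|Ric|^2=2\langle G,Ric\rangle\ge0$. If $Rm+\delta\Id\in\Cone$ with $\delta\ge0$, then $S=R+2n^2\delta$ is nonnegative and
\[
2|Ric|^2-RS\le2n^2\delta S.
\]
\end{lem}
\begin{proof}
Let $K_{ij}$ be the sectional curvatures in an orthonormal frame. We have $Ric_{11}=\sum_{j\ge2}K_{1j}$ and $2G_{11}=\sum_{i\ge2}\sum_{j\ge2,\,j\ne i}K_{ij}$. For $\Cone_2$ all terms are nonnegative. For $\Cone_1$, the choice $\omega=e_i\wedge(e_j+\sqrt{-1}e_k)$ gives $K_{ij}+K_{ik}\ge0$ for distinct $i,j,k$, and each sum over $j$ has at least two terms. This proves the first assertion.

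Now apply it to $Rm+\delta\Id$, whose scalar curvature is $R^*=R+n(n-1)\delta\ge0$. Since $S\ge R^*$ and $S\ge n^2\delta$,
\[
2|Ric|^2\le(R^*)^2+2n(n-1)^2\delta^2\le R^*S+2n\delta S=RS+(n^2+n)\delta S.\qedhere
\]
\end{proof}

For tangent vectors $X,Y$ at time $t>0$, Hamilton's Harnack expression is
\[
\begin{split}
Z(X,Y)={}&\Big(\Delta R_{ij}-\tfrac12\nabla_i\nabla_jR+2R_{ikjl}R_{kl}-R_{ik}R_{jk}+\tfrac1{2t}R_{ij}\Big)Y^iY^j\\
&+2\nabla_XRic(Y,Y)-2\nabla_YRic(X,Y)+Rm(X,Y,X,Y),
\end{split}
\]
where $R_{ijij}=K_{ij}$. The matrix Harnack inequality states that
\begin{equation}\label{eq: harnack}
Z(X,Y)\ge0\quad\text{for all }X,Y.
\end{equation}
Brendle \cite{Brendle} proved it for complete solutions with bounded curvature and $\KC\ge0$. Taking the trace in $Y$ gives
\[
H(X):=\partial_tR+\frac Rt+2\langle\nabla R,X\rangle+2Ric(X,X)\ge0.
\]

Consider a Harnack solution defined beyond a time $T<\infty$, and fix $p\in M$. For $0<t<T$ put $a=a(t)=\sqrt T-\sqrt t$ and
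\[
L(x,t)=\inf_\gamma\int_t^T\sqrt s\,\big(R+|\gamma'|^2\big)\,ds,\qquad\psi=2aL.
\]
The infimum is over paths with $\gamma(t)=x$ and $\gamma(T)=p$, and the integrand is computed with $g(s)$. This is the length functional of Feldman--Ilmanen--Ni \cite{FIN}, with the base point at the later time. Since $R\ge0$ and $g(s)\ge g(T)$, paths of bounded length stay in a compact set. Hence minimizers exist and $L$ is locally Lipschitz, as in the compact case. The next lemma is the analogue of the estimates in \cite[\S7]{Perelman}. We give the calculation because we need the constants.

\begin{lem}\label{lem: psi}
The function $\psi(\cdot,t)$ is locally semiconcave and, in the sense of distributions,
\begin{equation}\label{eq: hessian}
\nabla^2\psi+4a\sqrt t\,Ric\le2g.
\end{equation}
Almost everywhere we have
\begin{equation}\label{eq: gradient}
|\nabla\psi|^2+16a^2tR\le4\psi,\qquad\partial_t\psi\le0.
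\end{equation}
Moreover, with $C_0^2=2\sqrt T\int_0^T\sqrt s\,R(p,s)\,ds$,
\begin{equation}\label{eq: psi bounds}
d_T(p,x)\le\sqrt{\psi(x,t)}\le d_t(p,x)+C_0.
\end{equation}
\end{lem}
\begin{proof}
Let $\gamma$ be a minimizer and $X=\gamma'$. The Euler--Lagrange equation is
\[
\nabla_XX=\tfrac12\nabla R+2Ric(X)-\tfrac1{2s}X.
\]
Consider a variation with field $Y$ which fixes $\gamma(T)$ and moves $\gamma(t)$ along a $g(t)$-geodesic. Its second variation is
\[
\begin{split}
\int_t^T\sqrt s\,\Big(&\nabla^2R(Y,Y)+2|\nabla_XY|^2-2Rm(X,Y,X,Y)\\
&+4\nabla_YRic(X,Y)-2\nabla_XRic(Y,Y)\Big)ds.
\end{split}
\]
Take $Y=\eta E$, where $\eta=(\sqrt T-\sqrt s)/a$, $\nabla_XE=Ric(E)$ and $|E(t)|=1$. Then $|E|\equiv1$. By the evolution equation of the Ricci tensor, $q=Ric(E,E)$ satisfies
\[
q'=(\Delta R_{ij}+2R_{ikjl}R_{kl})E^iE^j+\nabla_XRic(E,E).
\]
The integrand is therefore
\[
\sqrt s\Big(\eta^2\big(2q'+\tfrac qs-2Z(X,E)\big)+4\eta\eta'q+2\eta'^2\Big)\le2\big(\sqrt s\,\eta^2q\big)'+2\sqrt s\,\eta'^2.
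\]
Integration gives $\nabla^2L\le-2\sqrt t\,Ric+g/a$ in the barrier sense. This implies semiconcavity and (\ref{eq: hessian}).

The Euler--Lagrange equation also gives
\[
\frac d{ds}\big(s(R+|X|^2)\big)=sH(X)\ge0.
\]
Since $\int_t^Ts^{-1/2}ds=2a$, it follows that $L\ge2at(R+|X|^2)$ at $(x,t)$. Where $L$ is differentiable we have $\nabla L=-2\sqrt t\,X$ and $\partial_tL=\sqrt t(|X|^2-R)$. Hence
\[
|\nabla\psi|^2+16a^2tR=16a^2t(|X|^2+R)\le4\psi,\qquad
\partial_t\psi=-\frac L{\sqrt t}+2a\,\partial_tL\le-4a\sqrt t\,R.
\]
This proves (\ref{eq: gradient}). In particular $\sqrt\psi$ is $1$-Lipschitz for $g(t)$, and the constant path shows that $\psi(p,t)\le C_0^2$. The lower bound in (\ref{eq: psi bounds}) follows from $g(s)\ge g(T)$ and the Cauchy--Schwarz inequality.
\end{proof}

By (\ref{eq: gradient}) and (\ref{eq: psi bounds}), a Harnack solution has at most quadratic curvature growth at positive times, like the solutions in \cite{He}:
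\begin{equation}\label{eq: quadratic}
R(x,t)\le\frac{(d_t(p,x)+C_0)^2}{4t(\sqrt T-\sqrt t)^2}.
\end{equation}

\section{Lifespan on compact manifolds}\label{sec: compact}

We use the following existence theorem, which we state for compact manifolds.

\begin{lem}[Bamler--Cabezas-Rivas--Wilking {\cite[Theorem 2]{BCRW}}]\label{lem: BCRW}
For each $v>0$ there are $\tau>0$ and $C\ge1$, depending only on $n$ and $v$, with the following property. Let $(N^n,h)$ be compact, with all unit balls of volume at least $v$, and with $Rm+\varepsilon\Id\in\Cone$ for some $\varepsilon\in[0,1]$. Then its Ricci flow exists on $[0,\tau]$, and there $Rm+C\varepsilon\Id\in\Cone$ and $|Rm|\le C/t$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: compact}]
Write $J(t)=\int_MR\,dV$.

\noindent Step 1: The lower bound.

By (\ref{eq: basic}) and Lemma \ref{lem: algebra}, $J$ is nonincreasing, so
\[
\Vol_tM\ge(1-t\Rbar(g))\Vol_0M.
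\]
Suppose $T<1/\Rbar(g)$. Then the volume is bounded below on $[0,T)$, while the diameter is nonincreasing. By Bishop--Gromov all unit balls have a uniform lower volume bound. Lemma \ref{lem: BCRW}, applied at a time close to $T$, extends the flow past $T$, a contradiction.

\noindent Step 2: The upper bound.

In this step let $T$ be any positive time before the maximal one. We have $G\ge0$, $\operatorname{div}G=0$ and $2\operatorname{tr}G=(n-2)R$. Pairing (\ref{eq: hessian}) with $G$ and integrating gives
\[
4a\sqrt t\int\langle G,Ric\rangle\,dV\le(n-2)J.
\]
Since $a'=-1/(2\sqrt t)$, this and (\ref{eq: basic}) show that
\begin{equation}\label{eq: monotone}
(\sqrt T-\sqrt t)^{2-n}J(t)\quad\text{is nondecreasing on }[0,T).
\end{equation}
Therefore
\[
\Vol_0M\ge\int_0^TJ\,dt\ge J(0)\int_0^T\big(1-\sqrt{t/T}\big)^{n-2}dt=\frac{2T}{n(n-1)}J(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ancient}]
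Theorem \ref{thm: compact} gives $T<\infty$ and the lower bound. Apply (\ref{eq: monotone}) with the initial time moved to $-A$, and let $A\to\infty$. We find that $(T-t)^{2-n}J(t)$ is nondecreasing. Hence $\Vol_tM\ge\int_t^TJ\ge(T-t)J(t)/(n-1)$, which is the upper bound. The last assertion follows by integrating $\frac d{dt}\log\Vol_tM=-\Rbar(g(t))$.
\end{proof}

\section{Existence on noncompact manifolds}\label{sec: existence}

In this section $(M,g)$ is complete and noncompact, $Rm\in\Cone$, and the sectional curvature is nonnegative outside a compact set $K$ containing $p$. Let
\[
b(x)=\lim_{\rho\to\infty}\big(\rho-d(x,\partial B(p,\rho))\big)
\]
be the Busemann function. It is $1$-Lipschitz and $b\le d(p,\cdot)$. From every point there is a ray along which $b$ increases with unit speed. If $b(x)>c_0:=\max_Kb$, the ray from $x$ avoids $K$. So the usual support function argument shows that $b$ is locally convex on $\{b>c_0\}$. By Kasue \cite[\S1]{Kasue},
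\begin{equation}\label{eq: kasue}
b(x)/d(p,x)\to1\quad\text{as }x\to\infty.
\end{equation}
In particular the sublevel sets of $b$ are compact. By convexity, for $c>c_0$ a minimal geodesic from $p$ to a point of $\{b\le c\}$ stays in that set.

Petrunin \cite{Petrunin} proved that $\int_{B(x,1)}R\,dV\le C(n)$ on any complete manifold with sectional curvature at least $-1$. By a covering argument $\int_{B(p,\rho)}R\,dV\le C\rho^n$ for $\rho\ge1$. Thus the weighted averages
\[
\Rbar_r=\frac{\int_MRe^{-b/r}dV}{\int_Me^{-b/r}dV}
\]
are finite, and
\[
T_*=\sup\big\{T>0:\ T\Rbar_re^{2T/r^2}<1\text{ for some }r\ge1\big\}
\]
is positive. The following theorem contains Theorem \ref{thm: noncompact}(i) and Theorem \ref{thm: PIC1}.

\begin{thm}\label{thm: existence}
We have $T_*\ge1/\Rbar(g)$. There is a smooth complete Ricci flow on $M\times[0,T_*)$ starting from $g$ with $Rm\in\Cone$. For each $T<T_*$ there is a constant $C$ such that
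\begin{equation}\label{eq: distances}
b(x)-C\le d_t(p,x)\le d_0(p,x)\quad\text{on }M\times[0,T].
\end{equation}
If $\Cone=\Cone_2$, it is a Harnack solution.
\end{thm}

\subsection{Doubling the sublevel sets}

We first smooth the double of a sublevel set of $b$. The construction is a variant of those in \cite{PerelmanGlue, Schlichting, CRW}.

\begin{lem}\label{lem: double}
For all large $\ell$ and all $0<\varepsilon\le\ell^{-2}$ there is a compact manifold $(N,h)$ with an isometric involution $\iota$, whose fixed set is a hypersurface $\Sigma$ dividing $N$ into two halves $N^+$ and $\iota N^+$, such that:

(i) $Rm(h)+\varepsilon\Id\in\Cone$;

(ii) $N^+$ contains $\Omega=\{b\le\ell-1\}$, and $h=g$ on $\Omega$;

(iii) $|d_h(\cdot,\Sigma)-(\ell-b)|\le\varepsilon$ on $\Omega$, and $d_h(\cdot,\Sigma)\le3$ on $N^+\setminus\Omega$;

(iv) $\diam N\le10\ell$ and $\int_N(1+|R|)\,dV\le C\ell^n$, with $C$ independent of $\ell$ and $\varepsilon$.
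\end{lem}
\begin{proof}
Step 1: A smooth strictly convex domain.

By Riemannian convolution \cite{GW} there are smooth functions $u_k$ near the compact set $W=\{c_0+1\le b\le\ell+1\}$ such that, uniformly on $W$ as $k\to\infty$,
\[
u_k\to b,\qquad|\nabla u_k|\le1+o(1),\qquad\nabla^2u_k\ge-o(1)g.
\]
Let $|b(x)-\ell|\le1$, and let $e$ be the velocity at $x$ of a minimal geodesic from $p$ to $x$. After its last visit to $\{b=c_0+1\}$ this geodesic stays in $W$. By (\ref{eq: kasue}), for $\ell$ large and then $k$ large,
\begin{equation}\label{eq: transversal}
\langle\nabla u_k(x),e\rangle\ge\frac{b(x)-c_0-1}{d(p,x)}-o(1)\ge0.95.
\end{equation}
Hence there is $k_0$ with $\langle\nabla u_k,\nabla u_{k_0}\rangle\ge1/2$ on $\{|b-\ell|\le1\}$ for all $k\ge k_0$.

For large $k$, the domain $D=\Omega\cup\{|b-\ell|\le1,\ u_k\le\ell\}$ has smooth boundary $\Sigma$. On $\Sigma$ we have $b=\ell+o(1)$, and the second fundamental form for the outer normal $\nu$ satisfies $A\ge-o(1)g$. By (\ref{eq: transversal}), each point of $D\setminus\Omega$ is within distance $2$ of $\Omega$ inside $D$. Following the rays along which $b$ has unit slope, we see that $d(\cdot,\Sigma)=\ell-b+o(1)$ on $D$.

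Fix a smooth function $\chi$, supported in $\{|b-\ell|<1\}$ and equal to $u_{k_0}$ on $\{|b-\ell|\le1/2\}$. Put $g'=e^{2\alpha\chi}g$, with $\alpha>0$ so small that $g'$ is as $C^2$-close to $g$ as we wish. The second fundamental form of $\Sigma$ for $g'$ is $e^{\alpha\chi}(A+\alpha\,\partial_\nu\chi\,g)$, and $\partial_\nu\chi\ge1/4$. It is positive definite if we now fix $k$ large.

\noindent Step 2: Smoothing the double.

On a thin collar of $\Sigma$ write $g'=d\rho^2+g_\rho$ with $\rho\le0$, where $A=\frac12\partial_\rho g_\rho\ge c\,g_\rho$ for some $c>0$. Let $N$ be the double of $D$, with collar coordinate $y$ such that $\rho=-|y|$. For small $\theta>0$, let $\lambda$ be the convolution of $-|y|$ with an even mollifier which is supported in $[-\theta,\theta]$ and nonincreasing in $|y|$. Then $\lambda$ is even and concave, $\lambda=-|y|$ for $|y|\ge\theta$, and
\begin{equation}\label{eq: lambda}
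0\le1-|\lambda'(y)|=\int_{|y|}^\infty|\lambda''|\le\theta|\lambda''(y)|.
\end{equation}
Let $h=dy^2+g_{\lambda(y)}$ on the collar and $h=g'$ elsewhere. This metric is smooth and invariant under the reflection.

Write a complex bivector as $\omega=\beta+\partial_y\wedge\xi$ with $\beta$ and $\xi$ tangent to $\Sigma$, and put $\omega'=\beta+\lambda'\partial_\rho\wedge\xi$. The Gauss, Codazzi and Riccati equations give
\[
Rm_h(\omega,\bar\omega)=Rm_{g'}(\omega',\bar\omega')+(1-\lambda'^2)(\Lambda^2A)(\beta,\bar\beta)+|\lambda''|A(\xi,\bar\xi),
\]
where $Rm_{g'}$ and $A$ are evaluated at $\rho=\lambda(y)$. The middle term is nonnegative. Let $|\omega|=1$ and $\omega_0=\beta\pm\partial_\rho\wedge\xi$, with the sign of $\lambda'$. Then $|\omega_0-\omega'|=(1-|\lambda'|)|\xi|$, so by (\ref{eq: lambda})
\[
Rm_h(\omega,\bar\omega)\ge Rm_{g'}(\omega_0,\bar\omega_0)-C(1-|\lambda'|)|\xi|+c|\lambda''||\xi|^2\ge Rm_{g'}(\omega_0,\bar\omega_0)-\frac{C^2\theta}{4c}.
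\]
Here $C$ and $c$ do not depend on $\theta$, and $\omega_0$ is the image of $\omega$ under a linear isometry. This gives (i) for small $\theta$. Taking $\omega$ real, it also gives a lower bound for the sectional curvature of $h$ which is independent of $\ell$ and $\varepsilon$.

Since $h$ can be made arbitrarily $C^0$-close to $g$ on $N^+=D$, we obtain (ii) and (iii). Moreover $N^+$ lies within distance $2\ell+3$ of $p$, which gives the diameter bound. As $Ric_h\ge-(n-1)\ell^{-2}$, the manifold $N$ is covered by $C\ell^n$ unit balls. Petrunin's theorem now gives (iv).
\end{proof}

\subsection{Lifespan estimate for the doubles}

Let $h(t)$ be the Ricci flow of $(N,h)$. By uniqueness $\iota$ remains an isometry, so $\Sigma$ is totally geodesic at all times. Put $f(x,t)=d_{h(t)}(x,\Sigma)$ and, for $r\ge1$,
\[
w=2e^{-\ell/r}\cosh(f/r).
\]
The next lemma is the localized form of (\ref{eq: basic}). No upper curvature bound enters it.

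\begin{lem}\label{lem: weighted}
Suppose $Rm+\delta\Id\in\Cone$ and $\diam N\le20\ell$ on $[0,t_1]$. Let $S=R+2n^2\delta$, $\eta=2n^2\delta+40n\delta\ell$, and
\[
V(t)=\int_{N^+}w\,dV,\qquad J(t)=\int_{N^+}Sw\,dV.
\]
Then on $[0,t_1]$ we have $\partial_tw\le\eta w$ and
\[
e^{t/r^2}V(t)\ge V(0)-t\,e^{(2r^{-2}+\eta)t}J(0).
\]
\end{lem}
\begin{proof}
Let $x\notin\Sigma$, and let $\gamma$ be a unit speed minimal $h(t)$-geodesic from $\Sigma$ to $x$. Since $\Sigma$ is totally geodesic, the second variation formula with parallel fields gives $\Delta f\le-\int_\gamma Ric(\gamma',\gamma')$ in the barrier sense. Wherever $f$ is differentiable in $t$, the right hand side equals $\partial_tf$. The function $f$ is Lipschitz in $(x,t)$ and locally semiconcave in $x$ away from $\Sigma$, so the singular part of $\Delta f$ is nonpositive there. Hence, for almost every $t$,
\begin{equation}\label{eq: f}
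\Delta f\le\partial_tf\le20n\delta\ell
\end{equation}
as measures on $N\setminus\Sigma$. Near $\Sigma$ the function $w$ is smooth, being an even function of the signed distance. Using $|\nabla f|=1$, we get on all of $N$
\[
\Delta w\le\partial_tw+r^{-2}w,\qquad\partial_tw\le20n\delta\ell\,w.
\]
The integrals over $N^+$ are half of those over $N$, so we can integrate by parts without boundary terms. With Lemma \ref{lem: algebra},
\[
\begin{split}
V'&=\int(\partial_tw-Rw)\,dV\ge-r^{-2}V-J,\\
J'&=\int\Big(S(\partial_tw+\Delta w)+(2|Ric|^2-RS)w\Big)dV\le(r^{-2}+\eta)J.
\end{split}
\]
Integrating these two inequalities proves the lemma.
\end{proof}

\begin{prop}\label{prop: doubles}
Suppose $r\ge1$ and $T\Rbar_re^{2T/r^2}<1$. Then there are $\ell_0,\rho,v>0$ with the following property. For each $\ell\ge\ell_0$ there is $C_\ell$ such that, for all sufficiently small $\varepsilon$ depending on $\ell$, the flow $h(t)$ exists on $[0,T]$ and satisfies
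\[
Rm+C_\ell\,\varepsilon\Id\in\Cone,\qquad|Rm|\le C_\ell/t,\qquad\Vol_{h(t)}\big(B_g(p,\rho)\big)\ge v.
\]
\end{prop}
\begin{proof}
Let $V_\infty=\int_Me^{-b/r}dV$, and define $\kappa>0$ by
\[
3\kappa=e^{-T/r^2}\big(1-T\Rbar_re^{2T/r^2}\big)V_\infty.
\]
Choose $\rho$ such that the integral of $e^{-b/r}$ outside $B=B_g(p,\rho)$ is less than $\kappa/2$. Take $\delta=\ell^{-2}$ in Lemma \ref{lem: weighted}, so that $\eta\to0$ as $\ell\to\infty$.

\noindent Step 1: A volume bound, assuming a lower curvature bound.

By Lemma \ref{lem: double}(iii), at $t=0$ we have $w=(1+O(\varepsilon))e^{-b/r}+O(e^{-\ell/r})$ on $\Omega$, and $w=O(e^{-\ell/r})$ on $N^+\setminus\Omega$. By Lemma \ref{lem: double}(iv), as $\ell\to\infty$ and uniformly in $\varepsilon\le\delta$,
\[
V(0)\to V_\infty,\qquad J(0)\to\Rbar_rV_\infty.
\]
For the same reason $\int_{N^+\setminus B}w\,dV\le\kappa/2$ at $t=0$ when $\ell$ is large.

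Suppose that $h(t)$ exists on $[0,t_1]$ with $t_1\le T$, and that $Rm+\delta\Id\in\Cone$ there. For large $\ell$ we then have $h(t)\le4h$, so the diameter is at most $20\ell$. Lemma \ref{lem: weighted} gives $V(t)\ge2\kappa$. Also, the function $w$ and the measure $w\,dV$ are at most twice their initial values. Hence $\int_Bw\,dV\ge\kappa$, and $w$ is bounded on $B$ independently of $\ell$. Thus
\[
\Vol_{h(t)}(B)\ge v\quad\text{on }[0,t_1],
\]
with $v>0$ independent of $\ell$, $\varepsilon$ and $t_1$. By Bishop--Gromov, all unit balls of $h(t)$ have volume at least some $v_\ell>0$, which is independent of $\varepsilon$ and $t_1$.

\noindent Step 2: Iteration.

Fix $\ell$. Let $\tau$ and $C$ be given by Lemma \ref{lem: BCRW} for $v_\ell$, let $m=\lceil T/\tau\rceil$, and suppose $C^m\varepsilon\le\delta$. Assume that for some $k<m$ the flow exists on $[0,k\tau]$ with $Rm+C^k\varepsilon\Id\in\Cone$, which is true for $k=0$. By Step 1, Lemma \ref{lem: BCRW} applies at time $k\tau$ and gives the same statement for $k+1$. So the flow exists on $[0,T]$ with $Rm+C^m\varepsilon\Id\in\Cone$, and Step 1 holds with $t_1=T$. Finally, Lemma \ref{lem: BCRW} applied at time $\max\{0,t-\tau\}$ gives $|Rm|\le C/\min\{t,\tau\}$.
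\end{proof}

\subsection{Passing to the limit}

The constants $C_\ell$ are not uniform in $\ell$, but $v$ is. We need two more known results. The first is a special case of Lai's extension of a lemma of Simon and Topping \cite{ST}.

\begin{lem}[Lai {\cite[Lemma 3.4]{Lai}}]\label{lem: Lai}
For each $v>0$ there are $\tau,C>0$, depending only on $n$ and $v$, with the following property. Let $h(t)$, $t\in[0,T]$, be a compact Ricci flow with $Rm+\Id\in\Cone_1$, and suppose $\Vol_{h(0)}B_{h(0)}(x,1)\ge v$ at some point $x$. Then $|Rm|(x,t)\le C/t$ for $0<t\le\min\{T,\tau\}$.
\end{lem}

\begin{lem}[Hamilton, Perelman {\cite[Lemma 8.3(b)]{Perelman}}]\label{lem: distance}
If a complete Ricci flow has $Ric\le r_0^{-2}g$ on $B_t(x,r_0)\cup B_t(y,r_0)$ at time $t$, then $\frac d{dt}d_t(x,y)\ge-4n/r_0$ in the sense of forward difference quotients.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: existence}]
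Step 1: The approximating sequence.

Choose $T_k\nearrow T_*$ and $r_k\ge1$ satisfying the hypothesis of Proposition \ref{prop: doubles}. Choose $\ell_j\to\infty$ and then $\varepsilon_j$ such that the proposition applies to the corresponding flow $(N_j,h_j(t))$ for all $k\le j$, and such that $Rm+\ell_j^{-2}\Id\in\Cone$ on $[0,T_j]$.

If $\Cone=\Cone_2$, we take $\varepsilon_j$ so small that also
\begin{equation}\label{eq: almost harnack}
Z(X,Y)\ge-\tfrac1j(1+|X|^2)|Y|^2\quad\text{on }N_j\times[\tfrac1j,T_j-\tfrac1j].
\end{equation}
To see that this is possible, fix $\ell_j$ and let $\varepsilon\to0$. By the proposition and Hamilton's compactness theorem, every sequence of these flows subconverges smoothly on $(0,T_j)$ to a compact Ricci flow with $\KC\ge0$. The limit satisfies (\ref{eq: harnack}) by Brendle's theorem.

\noindent Step 2: Convergence.

Fix $T=T_k$ and $A>0$. Constants below may depend on these, but not on $j$. For large $j$ we have $h_j(t)\le4h_j(0)$ on $[0,T]$. The volume bound of Proposition \ref{prop: doubles} and Bishop--Gromov give
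\[
\Vol_{h_j(t)}B_{h_j(t)}(x,1)\ge v'>0\quad\text{for }x\in B_g(p,A),\ t\in[0,T].
\]
Lemma \ref{lem: Lai}, applied from time $\max\{0,t-\tau\}$, gives $|Rm|(x,t)\le C/\min\{t,\tau\}$ there. Since $h_j(0)=g$ on $B_g(p,A+1)$, Perelman's pseudolocality theorem \cite[Theorem 10.3]{Perelman} bounds $|Rm|$ on $B_g(p,A)$ for a short time independent of $j$. So the curvature is uniformly bounded on $B_g(p,A)\times[0,T]$.

By Shi's local estimates with controlled initial derivatives, a subsequence of $h_j(t)$ converges smoothly on compact subsets of $M\times[0,T_*)$ to a Ricci flow $g(t)$. It has $g(0)=g$ and $Rm\in\Cone$. If $\Cone=\Cone_2$, it satisfies (\ref{eq: harnack}) by (\ref{eq: almost harnack}).

\noindent Step 3: Completeness.

Let $f_j$ be the $h_j(t)$-distance to the fixed hypersurface. By symmetry,
\[
f_j(p,t)=\tfrac12d_{h_j(t)}(p,\iota p).
\]
By Step 2 the curvature is uniformly bounded, for $t\le T$, on $h_j(t)$-balls of a fixed radius around $p$ and $\iota p$. Lemmas \ref{lem: distance} and \ref{lem: double}(iii) therefore give $f_j(p,t)\ge\ell_j-C$. On the other hand, for fixed $x\in M$ and large $j$, (\ref{eq: f}) gives $f_j(x,t)\le\ell_j-b(x)+1$.

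So every path in $M$ from $p$ to $x$ has $h_j(t)$-length at least $b(x)-C-1$ when $j$ is large. Letting $j\to\infty$ gives the lower bound in (\ref{eq: distances}). The upper bound follows from $Ric\ge0$. Since the sublevel sets of $b$ are compact, $g(t)$ is complete.

\noindent Step 4: The bound for $T_*$.

It suffices to show that $\limsup_{r\to\infty}\Rbar_r\le\Rbar(g)$, and we may assume that the right hand side is finite. Let $s>\Rbar(g)$ and $0<\theta<1$, and write $d=d(p,\cdot)$. There is a constant $C$ such that $\theta d-C\le b\le d$, and such that $\int_{B(p,\rho)}R\,dV\le s\Vol B(p,\rho)+C$ for all $\rho$. By Bishop--Gromov,
\[
\begin{split}
e^{-C/r}\int Re^{-b/r}dV&\le\int_0^\infty e^{-u}\int_{B(p,ur/\theta)}R\,dV\,du\\
&\le C+s\theta^{-n}\int_0^\infty e^{-u}\Vol B(p,ur)\,du\le C+s\theta^{-n}\int e^{-b/r}dV.
\end{split}
\]
The last integral tends to infinity with $r$, since $M$ has infinite volume. Hence $\limsup\Rbar_r\le s\theta^{-n}$, and we let $\theta\to1$ and $s\to\Rbar(g)$.
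\end{proof}

\section{Upper bound of the lifespan on noncompact manifolds}\label{sec: upper}

We now localize Step 2 of the proof of Theorem \ref{thm: compact}. A general cut-off function $\phi$ produces a term $G(\nabla\phi,\nabla\psi)$, which is of the same order as the main term. If $\phi$ is a decreasing function of $\psi$ itself, this term has the right sign.

\begin{prop}\label{prop: upper}
Let $g(t)$ be a Harnack solution defined beyond time $T$, and let $C_0$ be as in Lemma \ref{lem: psi}. For each $\mu>1$ there is $C_\mu=C(n,\mu)$ such that, for all $r>C_0$,
\[
\frac{2T}{n(n-1)}\int_{B_0(p,r-C_0)}R\,dV\Big|_{t=0}\le\Big(1+\frac{C_\mu T}{r^2}\Big)\Vol_0\big(B_T(p,\mu r)\big).
\]
\end{prop}
\begin{proof}
Let $\Phi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and supported in $[0,\mu^2)$. Put $\phi=\Phi(\psi/r^2)$. By (\ref{eq: psi bounds}), for all $t\in(0,T)$ the function $\phi$ equals $1$ on $B_0(p,r-C_0)$ and is supported in the precompact set $U=B_T(p,\mu r)$. The function $J(t)=\int R\phi\,dV$ is locally Lipschitz on $(0,T)$, and
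\[
J'=\int R\,\partial_t\phi\,dV+\int\phi\,\Delta R\,dV-2\int\langle G,Ric\rangle\phi\,dV.
\]

The first term is nonnegative, since $\partial_t\psi\le0$. By Lemma \ref{lem: psi} we have $\Delta\psi\le2n$ and $|\nabla\psi|^2\le4\psi$, so $\Delta\phi\ge-C_\mu r^{-2}$ as a measure. Hence the second term is at least $-E(t)$, where $E(t)=C_\mu r^{-2}\int_UR\,dV$.

For the third term we pair (\ref{eq: hessian}) with $\phi G$, which is nonnegative, Lipschitz and compactly supported. Since $\operatorname{div}G=0$,
\[
4a\sqrt t\int\langle G,Ric\rangle\phi\,dV\le(n-2)J+r^{-2}\int\Phi'\,G(\nabla\psi,\nabla\psi)\,dV\le(n-2)J.
\]
Altogether $(a^{2-n}J)'\ge-a^{2-n}E$. The evolution of the volume form gives
\begin{equation}\label{eq: volume loss}
\int_0^T\int_UR\,dV\,dt\le\Vol_0(U).
\end{equation}
We integrate the differential inequality from $t_0$ to $t$, use that $a$ is decreasing, and let $t_0\to0$. This yields
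\[
J(t)\ge\big(1-\sqrt{t/T}\big)^{n-2}\int_{B_0(p,r-C_0)}R\,dV\Big|_{t=0}-\frac{C_\mu}{r^2}\Vol_0(U).
\]
Now integrate over $(0,T)$, and bound $\int_0^TJ\,dt$ by (\ref{eq: volume loss}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: noncompact}]
Part (i) follows from Theorem \ref{thm: existence} and (\ref{eq: kasue}). For part (ii) we may assume that $T$ is finite and that the solution is defined beyond $T$.

If the solution preserves large distances, then $B_T(p,\mu r)\subset B_0(p,\mu^2(r-C_0))$ for large $r$. Proposition \ref{prop: upper} and Bishop--Gromov give
\[
\frac{2T}{n(n-1)}\Rbar(g)\le\mu^{2n},
\]
and we let $\mu\to1$. Since Theorem \ref{thm: existence} always provides such a solution for a positive time, this also shows that $\Rbar(g)<\infty$.

For a general Harnack solution, fix $x$ and put $u(t)=d_t(p,x)+C_0+\sqrt T$. For $0<t\le T/4$ let $r_0=\sqrt{tT}/u(t)\le\sqrt T$. By (\ref{eq: quadratic}) we have $R\le r_0^{-2}$ on $B_t(p,r_0)\cup B_t(x,r_0)$. Lemma \ref{lem: distance} gives $u'\ge-4nu/\sqrt{tT}$, so $u(T/4)\ge e^{-4n}u(0)$. Therefore
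\[
B_{T/4}(p,\rho)\subset B_0\big(p,e^{4n}(\rho+C_0+\sqrt T)\big)\quad\text{for all }\rho>0.
\]
Proposition \ref{prop: upper}, with $T/4$ in place of $T$, and Bishop--Gromov now give $T\Rbar(g)\le2n(n-1)e^{4n^2}$.
\end{proof}

\end{document}
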